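\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\as}{\textsc{Additive-Summing}}
\newcommand{\ws}{\textsc{Window-Summing}}
\title{Deterministic Summing with Arbitrary Weights in Near-Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the memory needed to approximate a family of sums $\sum_t a_q(t,x_t)$ over a stream $x_1,x_2,\dots$ within an additive error. The coefficients are arbitrary, so the setting includes sliding windows, time decay, convolution, and weighted frequency and rank queries.
First, we show that a covering number determines the memory of every such problem, up to polylogarithmic factors in memory and error.
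Next, we show that randomization gives almost no advantage. If a randomized algorithm achieves error $\Delta$ with $S\ge1$ bits, then a deterministic algorithm achieves error $(1+\eta)\Delta$ with $S\cdot(L/\eta)^{O(1)}$ bits, where $L$ is logarithmic in the size of the instance.
When all queries are asked at the end, the deterministic algorithm even matches, within the same factors, the best summary computed offline from the entire input.
The algorithms are non-uniform, and we do not bound their running time.
\end{abstract}

\section{Introduction}

\subsubsection*{Background}
Many stream statistics are sums in which each element contributes according to its value and its position. The simplest one counts the $1$'s among the last $W$ bits~\cite{DGIM}. Ben Basat, Einziger, Friedman and Kassner~\cite{BEFK} showed that for $1/W\le\epsilon\le1/4$, an additive error of $W\epsilon$ costs $\Theta(\epsilon^{-1}+\log W)$ bits. Their lower bound counts the histories that must be told apart. Their algorithm is deterministic, and it meets that count because its rounding errors do not build up.

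The same pattern appears elsewhere. For additive-error frequencies and quantiles, deterministic algorithms come within logarithmic factors of the size of an offline summary~\cite{MG,AM,GSW}. For distinct elements and $\ell_2$ heavy hitters, in contrast, randomization saves an exponential amount of memory~\cite{AMS,KPW}.

The positive results rely on a special form of the weights, usually equal weights or a monotone decay. We ask whether they are instances of a general law. Given arbitrary weights, how much memory does an additive approximation need, and can coins reduce it?

\subsubsection*{Our Contributions}
We answer both questions for every finite family of sums. Let $L$ be the logarithm of the product of the stream length, the number of queries, the alphabet size and the numerical range.

Our first contribution is a characterization. Cut the stream at some time, and let $H(\Delta)$ be the number of bits needed to describe, within $\Delta$, what the past contributes to all pending queries, at the worst cut. This is a static quantity and a lower bound on deterministic memory. We give a deterministic algorithm with error $O(L^3\Delta)$ and $(H(\Delta)+1)L^{O(1)}$ bits. If all queries are asked at the end, the error can be reduced to $(1+\eta)\Delta$ for any fixed $\eta>0$.

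Our second and main contribution is a derandomization that keeps the error. Every randomized algorithm with error $\Delta$ can be replaced by a deterministic one with error $(1+\eta)\Delta$, at a cost of a factor $(L/\eta)^{O(1)}$ in memory. The randomized algorithm may use unlimited free randomness, and it only has to answer each single query with probability $2/3$.

For example, consider a monitor that estimates the weighted frequency of every flow over the last $W$ packets, with weights that may oscillate or change sign. Whichever hashing or sampling scheme is best for these weights, a deterministic algorithm nearly matches it. That algorithm remains correct forever, even against an adversary who reads its memory. In the other direction, any deterministic lower bound for such a problem extends to randomized algorithms, within the same factors.

The proof has three parts. A structure theorem splits the coefficients into a part that can be tracked cheaply and a part of small total magnitude. An adaptive merging algorithm tracks the first part. An information argument then shows that whatever we discard from the second part is out of reach for randomized algorithms too.

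\section{Related Work}

Datar et al.~\cite{DGIM} introduced window sums with multiplicative error, and~\cite{BEFK} settled the asymptotic memory for additive error. Cohen and Strauss~\cite{CS} replaced the window by a decay function and studied how memory depends on that function. Kopelowitz and Porat~\cite{KP} gave an optimal algorithm for polynomial decay and also considered additive error. Braverman et al.~\cite{BLUZ} treated clustering under time decay. Table~\ref{tab} compares the settings.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Work & Coefficients & Result\\\hline
\cite{BEFK} & equal weights on a window & tight up to a constant factor\\\hline
\cite{CS,KP} & monotone decay & tight for particular decay families\\\hline
\cite{BCEG,KL} & independent of position & coreset size, with logarithmic losses\\\hline
This paper & arbitrary & tight up to $(L/\eta)^{O(1)}$, with error factor $1+\eta$\\\hline
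\end{tabular}
\caption{Memory bounds for summing.}\label{tab}
\end{table}

The closest general technique is merge-and-reduce~\cite{BS}. It turns offline coresets into streaming algorithms when the coefficients do not depend on position~\cite{BCEG,KL}. Each block then receives a share of the error proportional to its length. With arbitrary coefficients, different queries need different shares, and finding them is the main difficulty. For two-party one-way protocols, Kremer, Nisan and Ron~\cite{KNR} related communication to VC dimension. A streaming algorithm must in addition survive recompression after every arrival. Li, Nguyen and Woodruff~\cite{LNW} proved a non-uniform structure theorem of a different kind, which converts turnstile algorithms into linear sketches. Wang~\cite{Wang} showed that deterministic counting with error $n/3$ needs $\Omega(\log n)$ bits. Sampling needs $O(1)$ bits in our model, so a logarithmic overhead is unavoidable.

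We borrow several ideas. Determinants and rounding by pairs come from Lov\'asz, Spencer and Vesztergombi~\cite{LSV}. The weights in Appendix~\ref{app:dec} are Lewis weights~\cite{Lewis}, which Ball~\cite{Ball} used to bound volumes of zonoids. Combining approximations of doubling rank is standard in the geometry of normed spaces~\cite{Pisier}. Section~\ref{sec:sharp} is in the spirit of Dor's disjointification in $L_1$~\cite{Dor}, and the lists in Section~\ref{sec:upper} solve an online covering problem as in~\cite{AAABN}. Apart from textbook facts, the only result used without proof is a discrepancy bound of Jiang and Reis~\cite{JR}, stated in Appendix~\ref{app:dec}.

\section{Additive-Summing Problem}

\begin{definition}[\as]
An instance consists of a length $n$, an alphabet $\Sigma=\{0,\dots,s-1\}$ and a set $Q$ of $m$ queries. Query $q$ has a due time $\tau(q)\le n$ and real coefficients $a_q(t,\sigma)$. After reading $x_1,\dots,x_{\tau(q)}$, the algorithm must estimate $\sum_{t\le\tau(q)}a_q(t,x_t)$ within $\Delta>0$.
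\end{definition}

Memory is the number of bits kept between arrivals. Transitions and outputs may depend on the instance and on the current time. A randomized algorithm also has a free read-only random string, and it must succeed with probability $2/3$ for each fixed stream and query. We write $\Det(\Delta)$ and $\Ran(\Delta)$ for the optimal deterministic and randomized memory.

By padding, $n$ is a power of two. By subtracting constants, $a_q(t,0)=0$. Fix $\Gamma\ge1$ with $|a_q(t,\sigma)|\le\Gamma\Delta$, and let $L=\lceil\log(2nms\Gamma)\rceil$, with logarithms in base $2$. For $\eta\in(0,1)$, the notation $\Ot$ hides a factor $(L/\eta)^{O(1)}$. All hidden constants are absolute.

\begin{definition}[Entropy]
For a cut $\tau$, consider the vectors $\big(\sum_{t\le\tau}a_q(t,x_t)\big)_{q:\tau(q)\ge\tau}$ over all streams $x$. Take the logarithm of the least number of $\ell_\infty$ balls of radius $\Delta$ that cover them. $H(\Delta)$ is the maximum of this quantity over $\tau$.
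\end{definition}

\begin{theorem}\label{thm:main}
For every instance of \as{} and every $\eta\in(0,1)$:
\begin{enumerate}
\item[(a)] $\Det((1+\eta)\Delta)=\Ot(\Ran(\Delta)+1)$.
\item[(b)] $\Det(CL^3\Delta)\le(H(\Delta)+1)L^{O(1)}$, for an absolute constant $C$.
\item[(c)] If all queries are due at time $n$, then $\Det((1+\eta)\Delta)=\Ot(H(\Delta)+1)$.
\end{enumerate}
\end{theorem}

In the proofs we scale so that $\Delta=1$. Our matrices have at most $m$ rows, and their columns are indexed by $I\times\Sigma$ for a time interval $I$. For such a matrix $M$ and $x\in\Sigma^I$, put $M_f(x)=\sum_{t\in I}M_f(t,x_t)$. The vectors $M(x)$ are the \emph{values} of $M$. The \emph{width} of row $f$ is $\sum_t\max_\sigma|M_f(t,\sigma)|$. A \emph{unit cube} is an $\ell_\infty$ ball of radius $1$.

\subsection{Lower Bound}

The lower bound is a standard counting argument.

\begin{lemma}\label{lem:cover}
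Suppose that $x$ can be encoded in $S$ bits, using shared coins, so that each $M_f(x)$ is recovered within $1$ with probability $2/3$. Then the values of $M$ are covered by $2^{O(L(S+1))}$ unit cubes.
\end{lemma}
\begin{proof}
Take medians over $O(L)$ independent copies. For every $x$, all rows are then correct with probability at least $1/2$. So for any set of strings, some setting of the coins serves half of them. Hence $n\log s+1$ settings serve all strings. Each setting has $2^{O(LS)}$ possible output vectors, and we use these as centers.
\end{proof}

\begin{theorem}\label{thm:lower}
$H(\Delta)\le\Det(\Delta)$ and $H(\Delta)=O(L(\Ran(\Delta)+1))$.
\end{theorem}
\begin{proof}
Continue the stream with zeros after the cut. The state at the cut and the coins determine all later answers. For a deterministic algorithm these answers give the centers of a cover. For a randomized one, apply Lemma~\ref{lem:cover}.
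\end{proof}

\subsection{Upper Bound}\label{sec:upper}

We first identify the matrices that can be tracked to high accuracy.

\begin{definition}[Tame matrix]
Let $R$ have row set $F$. A \emph{rank-$k$ model} of $R$ is a decomposition $R=E+Y$ with $\operatorname{rank}E\le k$, together with weights $\omega_t>0$ such that $|Y_f(t,\sigma)|\le\omega_t$ for all $f,t,\sigma$. The matrix is \emph{$(k,\theta)$-tame} if every nonempty $G\subseteq F$ has a rank-$k$ model with
\[
\sum_t\Big(\frac{\omega_t}{k}+\max_\sigma\frac1{|G|}\sum_{f\in G}\frac{Y_f(t,\sigma)^2}{\omega_t}\Big)\le\theta .
\]
\end{definition}

Intuitively, $E$ is tracked with $k$ counters and $Y$ is sampled with probabilities proportional to $\omega_t$. The inequality bounds the variance of an average row of $G$, whatever the input is.

\begin{theorem}\label{thm:dec}
Let $A$ have entries of absolute value at most $\Gamma$, and let its columns $(t,0)$ be zero. Suppose that its values are covered by $2^H$ unit cubes, where $H\ge1$. Then $A=A^0+R+P$, where $A^0$ vanishes outside at most $LH$ time steps, $R$ is $(O(L^3H),O(L^4))$-tame, and every row of $P$ has width $O(L^2)$. The entries of $R$ are $O(\Gamma+L^2)$.
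\end{theorem}

The proof is in Appendix~\ref{app:dec}. The next lemma, proved in Appendix~\ref{app:sample}, replaces sampling by a deterministic choice.

\begin{lemma}\label{lem:sample}
Consider items $i$ with weights $\omega_i>0$ of total $\Omega$, vectors $y_i\in[-1,1]^F$ and costs $c_i\ge0$. Let $0<\gamma\le1/2$ and $\nu=\lceil k\gamma^{-2}\ln(8m/\gamma)\rceil$. Write $\langle g\rangle=\sum_i\omega_ig_i$. There is a sequence of $\nu$ items such that, with $\langle g\rangle'=\frac\Omega\nu\sum_{i\text{ in the sequence}}g_i$,
\[
|\langle y(f)\rangle'-\langle y(f)\rangle|\le\gamma\big(\langle y(f)^2\rangle'+\Omega/k\big)\ \text{ for all }f\in F,\qquad\langle c\rangle'\le(1+\gamma)\langle c\rangle .
\]
\end{lemma}

\begin{theorem}\label{thm:track}
Let $R$ be a $(k,\theta)$-tame matrix on an interval $I$ whose length is a power of two, with entries at most $2^{O(L)}\theta$ in absolute value. For $\delta\in(0,1)$, there is a deterministic algorithm with $k(L/\delta)^{O(1)}$ bits whose final state determines every $R_f(x)$ within $\delta\theta$.
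\end{theorem}

A model only protects an average row, and the rows that it fails depend on the input. The algorithm therefore has $L$ levels. When a row accumulates too much variance on one level, it joins the next level, which has at most half as many rows.

We may assume $k\le nL$, since otherwise we store the input. Fix one model for each nonempty $G$. Put $\Theta=1100L^3\theta$ and $\gamma=\delta/(C_1L^5)$ for a large constant $C_1$, and take $\nu$ from Lemma~\ref{lem:sample}. The \emph{nodes} are the dyadic subintervals of $I$. They form a binary tree with at most $L$ layers. We process them in post-order, each as soon as its last symbol arrives. Each node $B$ produces a \emph{surrogate} string in $\Sigma^B$, which is stored implicitly.

Level $\ell\in\{0,\dots,L-1\}$ uses the following objects.
\begin{description}
\item[$G_\ell$] -- its set of rows, which only grows. $G_\ell(B)$ is this set when level $\ell$ processes $B$.
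\item[Tokens] -- triples $c=(B,t,\sigma)$. The \emph{profile} $u_c(f)\in[0,1]$ is $(Y_f(t,\sigma)/\omega_t)^2$ for $f\in G_\ell(B)$ and $0$ otherwise. Here $Y,\omega$ belong to the model that level $\ell$ uses at $B$.
\item[$\Lambda_\ell$] -- an append-only list of tokens, each stamped with the node at which it was appended.
\end{description}
The row sets are not stored. They are defined by
\[
G_0=F,\qquad G_{\ell+1}=\Big\{f:\sum_{c\in\Lambda_\ell}u_c(f)\ge1\Big\}.
\]

\paragraph{Algorithm 1 (processing a node $B$).}
Let $z$ be the arriving symbol if $B$ is a leaf. Otherwise let $z$ be the concatenation of the surrogates of its children. For $\ell=0,1,\dots,L-1$ in turn, if $G=G_\ell$ is nonempty, perform Steps 1--4. Every choice is the first valid one in a fixed order.
\begin{enumerate}
\item \emph{Choose a model.} Let $\|G\|=2^{\lceil\log|G|\rceil}$. Among the fixed models, use one minimizing
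\[
\mathrm{cost}(B)=\sum_{t\in B}\Big(\frac{\omega_t}k+\max_\sigma\frac1{\|G\|}\sum_{f\in G}\frac{Y_f(t,\sigma)^2}{\omega_t}\Big).
\]
Put $\Omega_B=\sum_{t\in B}\omega_t$.

\item \emph{Encode $z$.} Record a point of a fixed net that is within $\gamma\theta/n$ of $E(z)$ in $\ell_\infty$. Apply Lemma~\ref{lem:sample} to the items $t\in B$, with $y_t(f)=Y_f(t,z_t)/\omega_t$ on $G$ and $0$ elsewhere, and with $c_t=\sum_fy_t(f)^2$. Record the $\nu$ tokens $(B,t,z_t)$ that it selects. They determine $\widehat Y_f=\langle y(f)\rangle'$ and $\alpha_B(f)=\langle y(f)^2\rangle'$, and
\begin{equation}\label{eq:code}
|Y_f(z)-\widehat Y_f|\le\gamma(\alpha_B(f)+\Omega_B/k)\quad(f\in G),\qquad\sum_f\alpha_B(f)\le2\|G\|\,\mathrm{cost}(B).
\end{equation}

\item \emph{Update the ledger.} Pool these tokens, each of weight $\Omega_B/\nu$, with the level-$\ell$ ledgers of the children. The total weight is $\bar\Omega_B=\sum_{B'\subseteq B}\Omega_{B'}$. Apply Lemma~\ref{lem:sample} to the pool, with vectors $u_c$ and costs $\sum_fu_c(f)$. The resulting $\nu$ tokens, each of weight $\bar\Omega_B/\nu$, are the \emph{ledger} of $B$. Let $\lambda_B(f)$ be the weighted sum of their profiles.

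\item \emph{Promote heavy rows.} Call $f$ heavy if $\lambda_B(f)\ge\Theta$. If there are heavy rows, append to $\Lambda_\ell$ a sequence of at most $17L\bar\Omega_B/\Theta$ ledger tokens such that, summing over the sequence,
\begin{equation}\label{eq:promote}
\sum_cu_c(f)\ge1\ \text{ for every heavy }f,\qquad\sum_c\sum_fu_c(f)\le\frac{34L}{\Theta}\sum_f\lambda_B(f).
\end{equation}
\end{enumerate}
Finally, discard the records and ledgers of the children. The surrogate of $B$ is the first string in $\Sigma^B$ that, on every nonempty level, satisfies the net condition of Step 2 and the first inequality in~\eqref{eq:code}, for the recorded data. It exists because $z$ qualifies. At the end, output $R$ evaluated at the surrogate of the root.

\begin{proof}[Proof of Theorem~\ref{thm:track}]
\emph{The algorithm is well defined.} By induction on $\ell$, the stamped lists determine $G_\ell(B)$ for every processed node $B$. Hence they determine its model, the numbers $\Omega_B,\bar\Omega_B$, and all profiles. The surrogates can therefore be decoded from the state.

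For Step 4, a heavy row implies $\bar\Omega_B\ge\Theta$. Draw $\lceil16L\bar\Omega_B/\Theta\rceil$ ledger tokens uniformly and independently. For a heavy row the sum of profiles has mean at least $16L$. By the Chernoff bound it is below $1$ with probability at most $\mathrm e^{-2L}\le1/(4m)$. By Markov's inequality, the second condition in~\eqref{eq:promote} fails with probability at most $1/2$. So a valid sequence exists.

\emph{Total cost of a level.} Fix $\ell$, set quantities to zero at nodes where the level is empty, and let $G^*_\ell$ be the final value of $G_\ell$. Consider the nodes with $\|G_\ell(B)\|=2^i$, and let $G'$ be the last of their sets. It contains all the others. Step 1 could have chosen the model of $G'$ at each of these nodes. Nodes in one layer are disjoint, so these nodes have total cost at most $L\theta$. There are at most $L$ values of $i$, and $\sum_i2^i\le4|G_\ell^*|$. Thus
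\begin{equation}\label{eq:totals}
\sum_B\Omega_B\le L^2k\theta,\qquad\sum_B\sum_f\alpha_B(f)\le8L\theta|G^*_\ell| .
\end{equation}

\emph{Ledgers.} Let $\pi(f)$ be the weighted sum of profiles in the pool of Step 3. Since $u_c^2\le u_c$, Lemma~\ref{lem:sample} gives $\pi(f)\le(1+\gamma)\lambda_B(f)+\gamma\bar\Omega_B/k$ and $\sum_f\lambda_B(f)\le(1+\gamma)\sum_f\pi(f)$. Induction over the layers, with $(1+\gamma)^L\le2$ and $L\gamma\le1/2$, yields
\begin{equation}\label{eq:ledger}
\sum_{B'\subseteq B}\alpha_{B'}(f)\le2\lambda_B(f)+\bar\Omega_B/k,\qquad\sum_f\lambda_B(f)\le2\sum_{B'\subseteq B}\sum_f\alpha_{B'}(f).
\end{equation}
Each node lies in at most $L$ nodes. By \eqref{eq:promote}--\eqref{eq:ledger},
\[
|G^*_{\ell+1}|\le\sum_{c\in\Lambda_\ell}\sum_fu_c(f)\le\frac{34L}\Theta\cdot16L^2\theta|G^*_\ell|\le\frac{|G^*_\ell|}2,\qquad|\Lambda_\ell|\le\frac{17L}{\Theta}\cdot L^3k\theta\le Lk .
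\]
In particular $G_L$ is always empty.

\emph{Error.} Fix a row $f$. By telescoping, the final error is at most the sum over all nodes of the change in $R_f$ from $z$ to the surrogate. For each node $B$ there is a level $\ell$ such that $f\in G_\ell(B)$ and $f\notin G_{\ell+1}$ after level $\ell$ has processed $B$. Charge $B$ to such a level. Both $z$ and the surrogate agree with that level's record, so the change is at most
\[
2\gamma\theta/n+2\gamma(\alpha_B(f)+\Omega_B/k).
\]
Let $B^*$ be the last node charged to level $\ell$. The nodes processed up to $B^*$ lie in at most $L$ disjoint subtrees. Their roots are $B^*$ and the left siblings of $B^*$ and of its ancestors. Row $f$ was not heavy at any of these roots, since otherwise it would be in $G_{\ell+1}$. By \eqref{eq:totals} and \eqref{eq:ledger}, the sum of $\alpha_B(f)+\Omega_B/k$ over the nodes charged to $\ell$ is at most $2L\Theta+2L^2\theta$. There are $L$ levels and fewer than $2n$ nodes, so the error is $O(\gamma L^5\theta)\le\delta\theta$.

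\emph{Memory.} A token takes $O(L)$ bits. The vectors $E(z)$ lie in a ball of radius $2^{O(L)}\theta$ in a space of dimension at most $k$. By the usual volume bound, a net point takes $O(k(L+\log\gamma^{-1}))$ bits. We keep the lists, and the records and ledgers of at most $L$ nodes. The total is $k(L/\delta)^{O(1)}$ bits.
\end{proof}

We now account for the due times. The \emph{chain} of $\tau$ is the partition of $[1,\tau]$ into dyadic intervals of strictly decreasing lengths. It has at most $L$ intervals, and each of them determines all the earlier ones. Let $Q_I$ be the set of queries whose due time has $I$ in its chain. Let $A_I$ be the coefficient matrix with rows $Q_I$ and columns $I\times\Sigma$.

\begin{lemma}\label{lem:split}
Suppose that the values of every $A_I$ are covered by $2^H$ unit cubes, where $H\ge1$. Then there are coefficients $p_q(t,\sigma)$, of width $O(L^3)$ for each $q$, such that the instance with coefficients $a-p$ has a deterministic algorithm with error $\eta$ and $\Ot(H)$ bits.
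\end{lemma}
\begin{proof}
Write $A_I=A^0_I+R_I+P_I$ by Theorem~\ref{thm:dec}, and let $p_q$ agree with $P_I$ on each interval $I$ of its chain. During $I$, store the symbols on which $A^0_I$ depends, and track $R_I$ within $\eta/L$ by Theorem~\ref{thm:track}. All of $Q_I$ is due fewer than $|I|$ steps after $I$ ends. So we hold data for at most two intervals of each length. A query adds the estimates along its chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Cut at the end of $I$ and consider streams that vanish outside $I$. This shows that the values of $A_I$ are covered by $2^{H(1)}$ unit cubes. Apply Lemma~\ref{lem:split} with $\eta=1/2$ and ignore $p$.
\end{proof}

\subsection{Summing with Near-Optimal Error}\label{sec:sharp}

It remains to track $p$ as accurately as any competitor can. We allow a competitor that is stronger than a streaming algorithm. An $S$-bit \emph{block protocol} reads each interval $I$ of a chain all at once. From $x_I$, the coins and its $S$-bit state before $I$, it computes its state after $I$. It answers $q$ from the coins and the state at $\tau(q)$, with success probability $2/3$. Every streaming algorithm gives a block protocol.

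\begin{lemma}\label{lem:sharp}
Let every $p_q$ have width at most $\beta\ge1$. Suppose that $p$ has a block protocol with $S\ge1$ bits and error $\Delta'$. Then $p$ has a deterministic streaming algorithm with error $\Delta'+2\eta$ and $S(\beta L/\eta)^{O(1)}$ bits.
\end{lemma}
\begin{proof}
Let $c_q(t)\pm y_q(t)$ be the maximum and the minimum of $p_q(t,\cdot)$. Then $\sum_ty_q(t)\le\beta$. Put $K=\lceil576L^2S\rceil$ and $N=\lceil48\beta K/\eta\rceil$, and fix a nonempty $G\subseteq Q$. For $t\in I$, let $w_I(t)$ be $N$ times the average of $y_q(t)$ over $q\in G\cap Q_I$. A time $t\in I$ is \emph{exposed} for $q\in G\cap Q_I$ if $y_q(t)>w_I(t)$. Each time is exposed for at most a $1/N$ fraction of $G\cap Q_I$. Let $b(q)$ be the sum of $y_q(t)$ over the exposed times in the chain of $q$. Call $q$ \emph{bad} if $b(q)>\Delta'+\eta$, and let $\rho$ be the fraction of bad queries in $G$. We claim that $\rho\le1/2$.

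\emph{A hard distribution.} Draw $q\in G$ and a sign $\varsigma$ uniformly. For each $I$ in the chain of $q$, fill $K$ slots with independent uniform pairs from $(G\cap Q_I)\times\{\pm1\}$. Then \emph{plant} $(q,\varsigma)$ by overwriting a uniformly random slot. The slots define $x_I$ as follows. If $t$ is exposed for no slot, set $x_t=0$. Otherwise take the first slot $(q',\varsigma')$ for which $t$ is exposed, and let $x_t$ maximize $\varsigma'p_{q'}(t,\cdot)$.

Let $d_q$ be the sum of $c_q(t)$ over the times exposed for $q$, plus the sum of $p_q(t,0)$ over its other times. The true answer is $d_q+\varsigma b(q)+\xi$, where $\xi$ comes from times exposed for other slots. Such a time contributes at most $2y_q(t)$, so $\mathbb E|\xi|\le2\beta K/N$ and $\Pr[|\xi|>\eta]\le1/24$. Guess $\varsigma$ to be the sign of the protocol's answer minus $d_q$. Then
\begin{equation}\label{eq:guess}
\Pr[q\text{ is bad and the guess is right}]\ge\tfrac23\rho-\tfrac1{24}.
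\end{equation}

\emph{The protocol cannot see the sign.} In experiment $i$, omit the planting in the first $i$ intervals of the chain. We compare experiments $i-1$ and $i$. They coincide when the chain has fewer than $i$ intervals. Otherwise condition on the coins, on the $i$-th interval $I$, and on the state before $I$. The earlier input depends on $q$ only through $I$. So $(q,\varsigma)$ is still uniform on $(G\cap Q_I)\times\{\pm1\}$.

In experiment $i-1$, the slots of $I$ are therefore independent and uniform, and $(q,\varsigma)$ is a random one of them. In experiment $i$, the slots have the same law and $(q,\varsigma)$ is independent of them. The state after $I$ has $S$ bits, so its mutual information with a slot is at most $S/K$ on average. By Pinsker's inequality, the two joint laws of $(q,\varsigma)$ and this state are within total variation distance $\sqrt{S/K}$. From then on, both experiments apply the same random process to these variables.

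Experiments $0$ and $L$ thus differ by at most $L\sqrt{S/K}\le1/24$ on the event in~\eqref{eq:guess}. In experiment $L$ the sign is independent of the query and the answer, so the event has probability $\rho/2$. This gives $\rho/6\le1/12$, proving the claim.

\emph{The algorithm.} For $q\in G\cap Q_I$, let $Z_{I,q}(t,\sigma)$ be $0$ at exposed times and $p_q(t,\sigma)-c_q(t)$ at the other times of $I$. Its absolute value is at most $\min\{y_q(t),w_I(t)\}$, and $\sum_{t\in I}w_I(t)\le N\beta$. The single model $E=0$, $\omega_t=w_I(t)+1/n$ shows that $Z_I$ is $(N,2\beta+1)$-tame. Track each $Z_I$ within $\eta/L$, holding its data as in Lemma~\ref{lem:split}. Answer $q$ by $\sum_tc_q(t)$ plus the estimates along its chain. The error is at most $b(q)+\eta$, which suffices unless $q$ is bad.

Start with $G=Q$, and repeat the construction with $G$ replaced by its bad queries. After at most $L$ rounds no query remains. The rounds do not depend on the input, so we run their algorithms in parallel.
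\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
In both cases the instance has a block protocol with error $1$. In (a) it has $S=\Ran(1)$ bits. In (c) the only relevant interval is $[1,n]$, and the protocol names a cube of the cover using $S=\lceil H(1)\rceil$ bits.

On streams that vanish outside $I$, the state after $I$ encodes $A_I(x)$ as in Lemma~\ref{lem:cover}. So Lemma~\ref{lem:split} applies with $H=O(L(S+1))$. It gives coefficients $p$ of width $O(L^3)$ and a deterministic algorithm for $a-p$ with error $\eta$. Run this algorithm beside the protocol and subtract the answers. The result is a block protocol for $p$ with error $1+\eta$ and $\Ot(S+1)$ bits.

Lemma~\ref{lem:sharp} now gives a deterministic algorithm for $p$ with error $1+3\eta$. Adding the two deterministic estimates gives error $1+4\eta$ with $\Ot(S+1)$ bits. Finally, replace $\eta$ by $\eta/4$.
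\end{proof}

\section{Window-Summing Problem}

\begin{definition}[\ws]
Let $\Phi$ be a finite family of functions $\varphi:\{0,\dots,W-1\}\times\Sigma\to\mathbb R$ with $\varphi(i,0)=0$. The stream is unbounded and is preceded by zeros. At every time $t$ and for every $\varphi\in\Phi$, estimate $\sum_{i<W}\varphi(i,x_{t-i})$ within $\Delta$.
\end{definition}

The choice $\varphi(i,\sigma)=\sigma$ is the problem of~\cite{BEFK}. The choice $\varphi(i,\sigma)=h_i\sigma$ is convolution with any kernel $h$. Replacing the factor $\sigma$ by the indicator of a set gives weighted frequency, rank and range queries.

Let $|\varphi|\le\Gamma\Delta$ with $\Gamma\ge1$, and let $L=\log(2W|\Phi|s\Gamma)$. Let $H^W(\Delta)$ be the logarithm of the number of $\ell_\infty$ balls of radius $\Delta$ needed to cover the vectors
\[
\Big(\sum_{i=j}^{W-1}\varphi(i,x_{W+j-i})\Big)_{\varphi\in\Phi,\ 0\le j<W},\qquad x\in\Sigma^W .
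\]
These list the contributions of one window to the present and future answers.

\begin{corollary}
For every instance of \ws, an $S$-bit randomized algorithm with error $\Delta$ implies a deterministic algorithm with error $(1+\eta)\Delta$ and $\Ot(S+1)$ bits. Deterministic algorithms need $H^W(\Delta)$ bits for error $\Delta$, and $(H^W(\Delta)+1)L^{O(1)}$ bits suffice for error $O(L^3\Delta)$. These algorithms need no external clock.
\end{corollary}
\begin{proof}
Consider the finite instance on $2W$ symbols whose queries are the window sums at times $W+1,\dots,2W$. A window algorithm solves it. At each cut, its vectors are projections of vectors above, possibly padded with zeros. So its entropy is at most $H^W(\Delta)$. Apply Theorem~\ref{thm:main}.

Start a new copy of the resulting algorithm every $W$ steps, with the first copy reading the $W$ zeros before the stream. Two copies are alive at a time, and one of them has the current answers. A counter modulo $2W$ supplies their clocks. The lower bound follows as in Theorem~\ref{thm:lower}.
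\end{proof}

\section{Discussion}

For sums with arbitrary weights and additive error, deterministic and randomized memory agree up to polylogarithmic factors and an arbitrarily small relative change in the error. Both are governed by a static covering number.

The dependence on $\log m$ cannot be removed. Take binary streams, all $2^n$ queries $\sum_t\pm x_t$, and error $n/10$. A few random positions answer any single query. Two streams with the same deterministic state must be within Hamming distance $n/5$, so deterministic algorithms need $\Omega(n)$ bits.

Three questions remain. Our powers of $L$ are large, and the general theorem does not recover the constant-factor bounds of~\cite{BEFK}. It would be useful to know the true overhead. Our transitions are defined by exhaustive search, and their working space is not counted. We do not know when they can be made efficient. Finally, it is natural to ask for the same theorem for nonnegative sums with multiplicative error.

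\begin{thebibliography}{99}\small
\bibitem{AAABN} N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder, J. Naor. The online set cover problem. SIAM J. Comput., 2009.
\bibitem{AMS} N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. JCSS, 1999.
\bibitem{AM} A. Arasu, G. S. Manku. Approximate counts and quantiles over sliding windows. PODS, 2004.
\bibitem{BCEG} A. Bagchi, A. Chaudhary, D. Eppstein, M. T. Goodrich. Deterministic sampling and range counting in geometric data streams. ACM Trans. Algorithms, 2007.
\bibitem{Ball} K. Ball. Shadows of convex bodies. Trans. AMS, 1991.
\bibitem{BEFK} R. Ben Basat, G. Einziger, R. Friedman, Y. Kassner. Efficient summing over sliding windows. arXiv:1604.02450, 2016.
\bibitem{BS} J. L. Bentley, J. B. Saxe. Decomposable searching problems I. J. Algorithms, 1980.
\bibitem{BLUZ} V. Braverman, H. Lang, E. Ullah, S. Zhou. Improved algorithms for time decay streams. APPROX/RANDOM, 2019.
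\bibitem{CS} E. Cohen, M. J. Strauss. Maintaining time-decaying stream aggregates. J. Algorithms, 2006.
\bibitem{DGIM} M. Datar, A. Gionis, P. Indyk, R. Motwani. Maintaining stream statistics over sliding windows. SIAM J. Comput., 2002.
\bibitem{Dor} L. E. Dor. On projections in $L_1$. Ann. of Math., 1975.
\bibitem{GSW} M. Gupta, M. Singhal, H. Wu. Optimal quantile estimation: beyond the comparison model. arXiv:2404.03847, 2024.
\bibitem{JR} H. Jiang, V. Reis. A tighter relation between hereditary discrepancy and determinant lower bound. SOSA, 2022. arXiv:2108.07945.
\bibitem{KPW} A. Kamath, E. Price, D. P. Woodruff. A simple proof of a new set disjointness with applications to data streams. CCC, 2021.
\bibitem{KL} Z. Karnin, E. Liberty. Discrepancy, coresets, and sketches in machine learning. COLT, 2019.
\bibitem{KP} T. Kopelowitz, E. Porat. Improved algorithms for polynomial-time decay and time-decay with additive error. ICTCS, 2005.
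\bibitem{KNR} I. Kremer, N. Nisan, D. Ron. On randomized one-round communication complexity. Comput. Complexity, 1999.
\bibitem{Lewis} D. R. Lewis. Finite dimensional subspaces of $L_p$. Studia Math., 1978.
\bibitem{LNW} Y. Li, H. L. Nguyen, D. P. Woodruff. Turnstile streaming algorithms might as well be linear sketches. STOC, 2014.
\bibitem{LSV} L. Lov\'asz, J. Spencer, K. Vesztergombi. Discrepancy of set-systems and matrices. European J. Combin., 1986.
\bibitem{Mat} J. Matou\v sek. The determinant bound for discrepancy is almost tight. Proc. AMS, 2013.
\bibitem{MG} J. Misra, D. Gries. Finding repeated elements. Sci. Comput. Program., 1982.
\bibitem{Pisier} G. Pisier. The Volume of Convex Bodies and Banach Space Geometry. Cambridge University Press, 1989.
\bibitem{Wang} Y. Wang. Tight streaming lower bounds for deterministic approximate counting. arXiv:2406.12149, 2024.
\end{thebibliography}

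\appendix
\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}

Draw $\nu$ items independently, with probabilities $\omega_i/\Omega$. Fix $f$, let $V_1,\dots,V_\nu$ be the sampled values of $y(f)$, and let $\mu$ be their expectation. Since $\mathrm e^{x-x^2}\le1+x$ for $x\ge-1/2$, we have $\mathbb E\exp(\pm\gamma(V_j-\mu)-\gamma^2V_j^2)\le1$. By Markov's inequality, except with probability $\gamma/(4m)$,
\[
\Big|\sum_j(V_j-\mu)\Big|\le\gamma\sum_jV_j^2+\gamma^{-1}\ln(8m/\gamma).
\]
Multiplying by $\Omega/\nu$ gives the first claim for $f$. It therefore holds for all $f$ except with probability $\gamma/4$. The second claim fails with probability at most $1/(1+\gamma)<1-\gamma/4$. So some sequence satisfies both.\qed

\section{Proof of Theorem~\ref{thm:dec}}\label{app:dec}

We may assume $H\le n\log s$. For a matrix $M$, let $M_T$ denote its restriction to the rows $T$. Empty determinants equal $1$. A square submatrix is \emph{transversal} if its columns belong to distinct times. A \emph{mixture} is a vector $\mu\ge0$, indexed by columns, with $\sum_\sigma\mu_{t\sigma}\le1$ for every $t$. A matrix $X$ with rows $X_{t\sigma}$ is \emph{admissible} if $(\|X_{t\sigma}\|_2)$ is a mixture. In $\det(M_TX)$, the matrix $X$ always has $|T|$ columns.

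We use the following consequence of~\cite[Theorem 1.1]{JR}, which sharpens~\cite{Mat}. \emph{If every $j\times j$ minor of a real $m\times n$ matrix $M$ has absolute value at most $D^j$, for all $j$, then $\|M\epsilon\|_\infty=O(D\log(2mn))$ for some $\epsilon\in\{\pm1\}^n$.}

\subsection{From Covers to Determinants}

\begin{lemma}\label{lem:det}
There are a power of two $k=O(L^2H)$, a number $1\le\theta=O(L^2)$, and a decomposition $A=A^0+D+A'$ with the following properties. The matrix $A^0$ is the restriction of $A$ to at most $LH$ times, and $\operatorname{rank}D\le k$. For all $T$ and all admissible $X$,
\[
|\det(A'_TX)|\le2^k(\theta/2)^{|T|}.
\]
\end{lemma}
\begin{proof}
Let $C$ be an $r\times r$ transversal submatrix of $A$. By binary expansion, each point of $C[0,1]^r$ is within $1$ of a sum $\sum_{j=1}^L2^{-j}Cz_j$ with $z_j\in\{0,1\}^r$. Each $Cz_j$ is a projection of a value of $A$. So $C[0,1]^r$ is covered by $2^{LH}$ cubes of radius $2$, and $|\det C|\le2^{LH}4^r$.

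Choose $C$, possibly empty, to maximize $|\det C|/8^r$. The maximum is at least $1$, so $r\le LH$. Let $A^0$ be the restriction of $A$ to the times of $C$. Let $A'$ be zero at those times, and let it be the Schur complement of $C$ elsewhere. That is, subtract from each row the combination of the rows of $C$, extended to all columns, that agrees with it on the columns of $C$. Then $D=A-A^0-A'$ has rank at most $r$, and the columns $(t,0)$ of $A'$ vanish. A nonzero transversal $j\times j$ minor of $A'$ is, up to sign, a transversal minor of $A$ of order $r+j$ divided by $\det C$. By maximality its absolute value is at most $8^j$.

In particular, the entries of $D$ are at most $\Gamma+8$ in absolute value. The values of $D$ lie in an $r$-dimensional space, so they are covered by $2^{O(Lr)}$ unit cubes. The values of $A-A^0$ are values of $A$. Hence the values of $A'$ are covered by $2^{O(L^2H)}$ cubes of radius $2$.

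Next we round mixtures to strings. For strings $x,x'$, form the matrix with columns $A'(t,x_t)-A'(t,x'_t)$. By multilinearity its $j\times j$ minors are at most $16^j$. The discrepancy bound lets us choose $x''_t\in\{x_t,x'_t\}$ so that $A'(x'')$ is within $O(L)$ of $\frac12(A'(x)+A'(x'))$. Given a mixture $\mu$, round its entries down to multiples of $2^{-L}$. This moves $A'\mu$ by at most $4$ and makes it an average of $2^L$ values of $A'$. Pair up the corresponding strings and replace each pair as above. After $L$ rounds, one string remains, and its value is within $O(L^2)$ of $A'\mu$. So for suitable $k$ and $\theta$, all vectors $A'\mu$ are covered by $2^k$ cubes of side $\theta/2$.

Finally, let $\mu_c=\|X_c\|_2$. The zonotope $\{A'_T\mu':0\le\mu'\le\mu\}$ has volume $\sum_J|\det A'_{T,J}|\prod_{c\in J}\mu_c$, where $J$ ranges over the sets of $|T|$ columns. By the Cauchy--Binet formula and Hadamard's inequality, this is at least $|\det(A'_TX)|$. By the cover, it is at most $2^k(\theta/2)^{|T|}$.
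\end{proof}

The next lemma gives a useful bound also for small sets of rows.

\begin{lemma}\label{lem:reg}
There is a matrix $M$ with $\operatorname{rank}(A'-M)\le k$ such that, for every set $T'$ of $r\ge1$ rows and every admissible $X'$,
\[
|\det(M_{T'}X')|\le\big(\mathrm e\,\theta(1+k/r)\big)^r .
\]
\end{lemma}
\begin{proof}
Choose $T$ and an admissible $X$ to maximize $|\det(A'_TX)|/\theta^{|T|}$. The maximum is at least $1$, so $|T|\le k$ by Lemma~\ref{lem:det}. Put $M=A'-A'X(A'_TX)^{-1}A'_T$. Then $MX=0$ and $M_T=0$, so we may assume that $T'$ is disjoint from $T$.

For $\rho=r/(k+r)$, the matrix $[(1-\rho)X\ \ \rho X']$ is admissible. Multiply $A'_{T\cup T'}$ by it. Row operations make the product block triangular, with determinant $\pm(1-\rho)^{|T|}\rho^r\det(A'_TX)\det(M_{T'}X')$. Maximality gives $|\det(M_{T'}X')|\le\theta^r\rho^{-r}(1-\rho)^{-k}$, and $(1-\rho)^{-k}\le\mathrm e^r$.
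\end{proof}

\subsection{Bounded Low-Rank Approximation}

For a positive vector $v$, define the norm
\[
\|y\|_v=\min_{y=g+h}\Big[\Big(\sum_ig_i^2/v_i\Big)^{1/2}+\|h\|_1\Big].
\]
It does not increase when $v$ increases. It is dual to the norm $\max\{(\sum_iv_i\xi_i^2)^{1/2},\|\xi\|_\infty\}$.

\begin{lemma}\label{lem:dom}
For every $d$-dimensional subspace $V$ and every positive $v$, there is a positive $\bar v$ with $\sum_i\bar v_i\le d+\sum_iv_i$ such that $|y_i|\le\bar v_i\|y\|_v$ for all $y\in V$ and all $i$.
\end{lemma}
\begin{proof}
Write $V=\{(\langle a,z_i\rangle)_i:a\in\mathbb R^d\}$ and $C(u)=\sum_iz_iz_i^\top/u_i$. The function $\sum_iu_i+\ln\det C(u)$ tends to infinity on the region $u\ge v$, so it has a minimizer $\bar v$ there. Put $C=C(\bar v)$. The first-order conditions say that $z_i^\top C^{-1}z_i\le\bar v_i^2$, with equality when $\bar v_i>v_i$. Since $\sum_iz_i^\top C^{-1}z_i/\bar v_i=d$, the entries with $\bar v_i>v_i$ sum to at most $d$.

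For $y\in V$, put $\rho^2=\sum_iy_i^2/\bar v_i=a^\top Ca$. By Cauchy--Schwarz, $|y_i|\le\bar v_i\rho$. If $y=g+h$, then
\[
\rho^2=\sum_i\frac{y_i(g_i+h_i)}{\bar v_i}\le\rho\Big(\sum_ig_i^2/v_i\Big)^{1/2}+\rho\|h\|_1 .
\]
Hence $\rho\le\|y\|_v$.
\end{proof}

For $u>0$, put $\psi(y,u)=\min\{y^2/u,|y|\}$. This function is nonincreasing in $u$, and it satisfies
\begin{equation}\label{eq:psi}
|y|\le u+\psi(y,u),\qquad\psi(g+h,u)\le4\psi(g,u)+2|h| .
\end{equation}
For the second inequality, consider separately $|h|\le|g|$ and $|h|>|g|$.

\begin{lemma}\label{lem:mix}
For every nonzero mixture $\mu$, there are weights $u_c>0$ and a matrix $E$ of rank at most $k$, both defined on the support of $\mu$, such that for all rows $f$ and all $c$,
\[
\sum_c\mu_cu_c=O(Lk\theta),\qquad|E_f(c)|\le u_c,\qquad\sum_c\mu_c\,\psi(M_f(c)-E_f(c),u_c)\le252\,\theta .
\]
\end{lemma}
\begin{proof}
Let $B=M\operatorname{diag}(\mu)$, restricted to the support of $\mu$. Fix $r\in\{1,2,4,\dots,k\}$ and put $\kappa_r=6\theta k/r$. Choose $T$, and a matrix $X$ with rows of Euclidean norm at most $1$, to maximize $|\det(B_TX)|/\kappa_r^{|T|}$. The maximum is at least $1$ and $\operatorname{diag}(\mu)X$ is admissible. So Lemma~\ref{lem:reg} gives $|T|\le r-1$.

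Let $U=(B_TX)^{-1}B_T$, with columns $U_i$, and put $v_i=\|U_i\|_2$. Replacing the row $X_i$ by $X'_i$ multiplies the determinant by $1+\langle U_i,X'_i-X_i\rangle$. By maximality, $U_i=v_iX_i$, and $X_i$ is a unit vector whenever $v_i>0$. Since $UX$ is the identity matrix $\mathrm{Id}$,
\[
\sum_iv_iX_iX_i^\top=\mathrm{Id},\qquad\sum_iv_i=|T|.
\]

Let $\xi\in\ker B_T$ satisfy $\|\xi\|_\infty\le1$ and $\sum_iv_i\xi_i^2\le1/2$, and let $f\notin T$. Add $f$ to $T$, and replace each $X_i$ by $(\sqrt{1-\xi_i^2}\,X_i,\ \xi_i)$. The new product is block triangular. Its determinant is, up to sign,
\[
\det(B_TX)\cdot\det\Big(\sum_iv_i\sqrt{1-\xi_i^2}\,X_iX_i^\top\Big)\cdot\langle B_f,\xi\rangle .
\]
The middle matrix is $\mathrm{Id}$ minus a positive semidefinite matrix of trace at most $1/2$. Its determinant is therefore at least $1/2$. Maximality gives $|\langle B_f,\xi\rangle|\le2\kappa_r$, and this also holds trivially for $f\in T$.

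Increase $v$ to a positive vector $v^r$ of sum at most $r$. If $\xi\in\ker B_T$, $\|\xi\|_\infty\le1$ and $\sum_iv^r_i\xi_i^2\le1$, then applying the above to $\xi/\sqrt2$ gives $|\langle B_f,\xi\rangle|\le3\kappa_r$. By duality, every row $f$ has a vector $e^r_f$ in the row space of $B_T$ with
\[
\|B_f-e^r_f\|_{v^r}\le3\kappa_r .
\]
For $r=1$ the set $T$ is empty, so $e_f^1=0$.

We now bound the entries of $e^k_f$ by adding up the scales. For $r\ge2$, the differences $e_f^r-e_f^{r/2}$ lie in one space of dimension at most $2r$. Their norms with respect to $v^r+v^{r/2}$ are at most $9\kappa_r$. Lemma~\ref{lem:dom} gives $\bar v^r$, of sum at most $4r$, such that these differences are bounded entrywise by $9\kappa_r\bar v^r$. Put
\[
\bar u=\kappa_kv^k+\sum_{r\ge2}9\kappa_r\bar v^r .
\]
Then $|e^k_f|\le\bar u$ entrywise. Since $r\kappa_r=6\theta k$ and $\log k=O(L)$, the entries of $\bar u$ sum to $O(Lk\theta)$. Write $B_f-e_f^k=g+h$ as in the definition of the norm. By~\eqref{eq:psi},
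\[
\sum_i\psi(g_i+h_i,\bar u_i)\le\frac4{\kappa_k}\sum_i\frac{g_i^2}{v^k_i}+2\|h\|_1\le42\kappa_k=252\,\theta .
\]
Take $u_c=\bar u_c/\mu_c$ and $E_f(c)=e^k_f(c)/\mu_c$. The claims follow since $\psi(\mu_cy,\mu_cu)=\mu_c\psi(y,u)$.
\end{proof}

\subsection{The Decomposition}

\emph{The part of small width.} For a set $T$ of rows, put $w_t(T)=\max_{f\in T,\sigma}|M_f(t,\sigma)|$, with $w_t(\emptyset)=0$. Apply Lemma~\ref{lem:mix} to the mixture that selects a maximizing symbol at each time. By~\eqref{eq:psi}, $|M_f(c)|\le2u_c+\psi(M_f(c)-E_f(c),u_c)$. Therefore
\[
\sum_tw_t(T)\le O(Lk\theta)+252\,\theta|T| .
\]
Choose $T$ to maximize $\sum_tw_t(T)-504\,\theta|T|$, and write $w_t=w_t(T)$. The maximum is nonnegative, so $\sum_tw_t=O(Lk\theta)$. Let $\bar M_f(t,\sigma)$ be $M_f(t,\sigma)$ clipped to $[-w_t,w_t]$, and put $P=M-\bar M$. The width of $P_f$ is exactly the increase in $\sum_tw_t$ caused by adding $f$ to $T$. By maximality it is at most $504\,\theta=O(L^2)$.

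\emph{The tame part.} Fix a nonempty set $G$ of rows. We build a model of $\bar M$ in rounds, each of which treats some of the columns. In a round, let $\mu$ be uniform on the untreated symbols at every time, and take $u,E$ from Lemma~\ref{lem:mix}. For an untreated column $c=(t,\sigma)$, put $Y_f(c)=\bar M_f(c)-E_f(c)$ and $\omega_c=w_t+u_c$. Then $|Y_f(c)|\le\omega_c$. By~\eqref{eq:psi},
\[
Y_f(c)^2/\omega_c=\psi(Y_f(c),\omega_c)\le4\psi(M_f(c)-E_f(c),u_c)+2|P_f(c)| .
\]
Hence the numbers
\[
\chi_c=\frac{\omega_c}k+\frac1{|G|}\sum_{f\in G}\frac{Y_f(c)^2}{\omega_c}
\]
satisfy $\sum_c\mu_c\chi_c=O(L\theta)$. At each time, treat the half of the untreated symbols, rounded up, with the smallest $\chi_c$. Keep the current $E$, $Y$ and $\omega_c$ on these columns. Each of them has $\chi_c$ at most twice the $\mu$-average at its time.

After at most $L$ rounds all columns are treated, and $\sum_t\max_\sigma\chi_{t\sigma}=O(L^2\theta)$. The assembled matrix $E$ has rank at most $Lk$. With $\omega_t=\max_\sigma\omega_{t\sigma}$, we obtain a model showing that $\bar M$ is $(Lk,O(L^2\theta))$-tame.

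Finally, put $R=D+(A'-M)+\bar M$, so that $A=A^0+R+P$. The first two terms of $R$ add at most $2k$ to the rank of each model. Thus $R$ is $(O(L^3H),O(L^4))$-tame. Its entries are $O(\Gamma+L^2)$ because $R=A-A^0-P$.\qed

\end{document}
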